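\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\BB}{BB}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

\title[A short construction of simple groups]{A short construction of simple groups separated by homological finiteness properties}
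\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E32; Secondary 20F65, 20J05}
\keywords{Simple groups, finiteness properties, piecewise affine permutations}

\begin{document}

\begin{abstract}
Llosa Isenrich, Schesler and Wu proved that every finitely generated subgroup of $\GL_n(\Q)$ is a subgroup and a quasi-retract of a simple group with the same finiteness properties. They deduced that the finiteness properties of any Bestvina--Brady group are realized by a simple group. We give a short proof of both theorems that quotes no result on self-similar or Thompson-like groups. The simple group is the commutator subgroup of a group of piecewise affine permutations of $\Z[1/N]^n$, and the quasi-retraction is read off from the derivative at the origin.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq 1$ and let $R$ be a nonzero commutative unital ring. A group $Q$ has \emph{type $\F_k$} if some $K(Q,1)$ has only finitely many cells of dimension at most $k$. It has \emph{type $\FP_k(R)$} if $R$ has a projective resolution over $RQ$ whose terms of degree at most $k$ are finitely generated. The types $\F_\infty$ and $\FP_\infty(R)$ require this for all $k$. By a \emph{finiteness property} we mean any one of these conditions.

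Bestvina and Brady~\cite{BB97} showed that the homological conditions are weaker than the homotopical ones. To a finite graph $\Gamma$ they attached a group $\BB_\Gamma$ whose finiteness properties reflect the connectivity of the complex $\Flag(\Gamma)$ of cliques of $\Gamma$. Among simple groups, the properties $\F_k$ were first separated by Skipper, Witzel and Zaremsky~\cite{SWZ19}. The whole Bestvina--Brady range was then realized by Llosa Isenrich, Schesler and Wu. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{LISW}}]\label{thm:main}
Let $\Gamma$ be a finite graph. Some simple group $G_\Gamma$ satisfies the following equivalences for all $k\geq1$ and all nonzero commutative unital rings $R$:
\begin{enumerate}
\item $G_\Gamma$ has type $\F_k$ $\iff$ $\Flag(\Gamma)$ is $(k-1)$-connected;
\item $G_\Gamma$ has type $\FP_k(R)$ $\iff$ $\widetilde H_i(\Flag(\Gamma);R)=0$ for all $i<k$;
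\item $G_\Gamma$ has type $\F_\infty$ $\iff$ $\Flag(\Gamma)$ is contractible;
\item $G_\Gamma$ has type $\FP_\infty(R)$ $\iff$ $\Flag(\Gamma)$ is $R$-acyclic.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Corollaries 1.2 and 1.3]{LISW}}]\label{cor:main}
Among the simple groups without a finite presentation there is one of type $\FP_\infty(\Z)$ and, for each $k\geq 1$, one of type $\FP_k(\Z)$ but not $\FP_{k+1}(\Z)$.
\end{corollary}

As in~\cite{LISW}, Theorem~\ref{thm:main} comes from a statement about all finitely generated linear groups over $\Q$, which we also prove in full. The following is \cite[Theorem~1.4]{LISW}, with the small addition that the quasi-retraction is a left inverse of the embedding.

\begin{theorem}\label{thm:linear}
For every finitely generated $H\leq \GL_n(\Q)$ there is a finitely generated simple group $G$ such that
\begin{enumerate}
\item $G$ and $H$ have exactly the same finiteness properties;
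\item there is an injective homomorphism $\iota\colon H\to G$;
\item there is a Lipschitz map $\rho\colon G\to H$ with $\rho\circ\iota=\id_H$. In particular, $H$ is a quasi-retract of $G$.
\end{enumerate}
\end{theorem}

The proof in~\cite{LISW}, the only earlier one we know of, extends $H$ to an affine group $E$, lets $E$ act self-similarly on a rooted tree, and passes to a R\"over--Nekrashevych group. We keep their group $E$, but let it act on $\Z[1/N]^n$ itself. We form a group $P$ of permutations of this set that are affine on residue classes, and take $G=[P,P]$. Each of the four main steps of~\cite{LISW} is then replaced by a short direct argument.

The first step transfers finiteness properties from $E$ to the large group. In \cite[Section~3]{LISW} one passes from a poset to the Stein--Farley cube complex, identifies its descending links with complete joins over matching complexes, shows that the latter are weakly Cohen--Macaulay, and applies a theorem of Hatcher and Wahl. We need only the poset. Its descending links are homotopy retracts of complexes whose low-dimensional skeleta are covered by the stars of the vertices of one simplex (Lemma~\ref{lem:links}).

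The second step is the quasi-retraction, which \cite[Section~4]{LISW} builds from persistent retractions and tree diagrams. Here it is the derivative at $0$ up to a scalar, and the Lipschitz estimate is the chain rule (Lemma~\ref{lem:retraction}).

The third step is virtual simplicity. In \cite[Section~5]{LISW} the tree is replaced by one of larger valence, by a construction of Zaremsky~\cite{Zar25b}, and then Nekrashevych's theorems on the abelianization and on the commutator subgroup~\cite{Nek18} are applied. The change of tree turns out to be unnecessary. An affine map has the same linear part on all residue classes, and this already forces the abelianization of $P$ to be finite (Lemma~\ref{lem:abelianization}). We prove the simplicity of $[P,P]$ directly (Lemma~\ref{lem:simple}).

The fourth step places $H$ inside the commutator subgroup. For this \cite{LISW} uses the Kaloujnine--Krasner theorem and an embedding of wreath products from~\cite{Zar25b}. We let $H$ act diagonally on $[P:G]$ disjoint residue classes.

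Several of our tools have a history. The use of affine groups to put linear groups into simple groups goes back to Scott~\cite{Sco84}, see also~\cite{BS98}. The extension of $H$ in Lemma~\ref{lem:E} is taken from \cite[Section~6]{LISW}. Simple groups of permutations of $\Z$ that are affine on residue classes were studied by Kohl~\cite{Koh10}. The poset of Section~\ref{sec:finiteness} is that of Brown~\cite{Bro87}, in the form given to it by Farley and Hughes~\cite{FH15}, whose language of similarities we borrow. Estimating connectivity by means of one large simplex is an idea found in~\cite{Bro87,BF19}. Quasi-retractions defined by the local behaviour at a point appear in~\cite{SWZ19,BZ22}. Lemma~\ref{lem:abelianization} is in the spirit of the diagonality conditions of~\cite{SWZ19,Zar25a}, and Lemma~\ref{lem:simple} uses the commutator trick of Higman and Epstein~\cite{Hig54,Eps70}.

Beyond textbook material, the proof of Theorem~\ref{thm:linear} quotes only Brown's finiteness criteria and Alonso's theorem on quasi-retracts. Theorem~\ref{thm:main} needs in addition the Bestvina--Brady theorem and the linearity of right-angled Artin groups. Our argument depends on the arithmetic of $\Z[1/N]$, and it does not address the question whether $\Q$ can be replaced by $\C$ in Theorem~\ref{thm:linear}, see \cite[Question~1.10]{LISW}.

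\section{Background on piecewise affine groups}\label{sec:background}

We use the following standard facts freely, see~\cite{Bie81,Geo08}. Type $\F_k$ implies type $\FP_k(R)$, and for $k=1$ both mean finite generation. For $k\geq2$, a group has type $\F_k$ exactly when it is finitely presented and has type $\FP_k(\Z)$. Each finiteness property is closed under extensions and passes to and from subgroups of finite index.

\subsection{The affine group $E$}

Until the end of Section~\ref{sec:simple} we fix a finitely generated group $H\leq\GL_n(\Q)$. Replacing each $h$ by the block matrix $\diag(h,1)$, we may assume that $n\geq 2$ and that $h_{nn}=1$ for all $h\in H$. Choose $N\geq2$ with $H\leq\GL_n(\Z[1/N])$ and put
\[
A=\Z[1/N]^n,\qquad q=N+1,\qquad d=q^n\geq 9 .
\]
Regarding $N$ and $q$ as scalar matrices, let $L=\langle N\rangle H$ and $\Lambda=\langle q\rangle L$. Every element of $\Lambda$ is a scalar multiple of an element of $H$, and the scalar is its last diagonal entry. Hence
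\[
\pi\colon\Lambda\to H,\qquad \lambda\mapsto\lambda/\lambda_{nn},
\]
is a homomorphism that is the identity on $H$. Let $E=A\rtimes L$ be the group of all maps $v\mapsto\lambda v+b$ with $\lambda\in L$ and $b\in A$.

\begin{lemma}\label{lem:E}
Every finiteness property of $H$ holds for $E$.
\end{lemma}

\begin{proof}
Since $L=\langle N\rangle\times H$, the subgroup $A\rtimes\langle N\rangle$ is normal in $E$ with quotient $H$. This subgroup is the ascending HNN extension of $\Z^n$ along multiplication by $N$. The mapping torus of the corresponding self-covering of the $n$-torus is a finite classifying space for it, so it has type $\F_\infty$.
\end{proof}

\subsection{The group $P$}

A \emph{ball} of \emph{level} $l\geq0$ is a coset of $q^lA$ in $A$. It is \emph{proper} if $l\geq1$. As $q$ is coprime to $N$, we have $|A/qA|=d$ and $\bigcap_l q^lA=0$. So every ball is the disjoint union of $d$ balls of the next level, its \emph{children}. Two balls are nested or disjoint, and distinct points lie in disjoint balls.

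A \emph{partition} is a finite set of disjoint balls that cover $A$. In a partition other than $\{A\}$, a ball of maximal level occurs together with all of its siblings, and these can be merged into one ball. By induction, every partition arises from $\{A\}$ by repeatedly splitting a ball into its children. In particular its size is congruent to $1$ modulo $d-1$.

A \emph{similarity} is a bijection between two balls of the form $v\mapsto\lambda v+b$ with $\lambda\in\Lambda$ and $b\in\Q^n$. It determines its \emph{linear part} $\lambda$, because a ball spans $\Q^n$ affinely. If $\lambda\in q^iL$, then $\lambda q^lA=q^{l+i}A$. Hence similarities map children to children and restrict to similarities on smaller balls, and the similarities $A\to A$ are the elements of $E$. For each ball $B$, of level $l$ say, we choose $b\in B$ and put
\[
\sigma_B\colon A\to B,\qquad v\mapsto q^lv+b .
\]
The similarities $A\to B$ form the coset $\sigma_BE$, and any two balls are related by a similarity.

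\begin{definition}
A \emph{piecewise similarity} is an injective map $f\colon A\to A$ that restricts to a similarity on each ball of some partition. We write $P$ for the set of bijective piecewise similarities.
\end{definition}

Since a nonempty intersection of two balls is a ball, piecewise similarities are closed under composition, and $P$ is a group. It contains $E$. For $e\in E$ and a ball $B$, let $e_B\in P$ act as $\sigma_Be\sigma_B^{-1}$ on $B$ and as the identity elsewhere. On $B$ it has the same linear part as $e$. A \emph{swap} is an element of $P$ that interchanges two disjoint balls, by a similarity and its inverse, and fixes all other points.

\begin{lemma}\label{lem:extension}
Let $f_i\colon B_i\to C_i$, for $1\leq i\leq r$, be similarities. Suppose that the $B_i$ are disjoint and do not cover $A$, and likewise the $C_i$. Then some element of $P$ extends all the $f_i$. In particular, for $e\in E$ the elements $e_B$ with $B$ proper are conjugate in $P$.
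\end{lemma}

\begin{proof}
Complete both families to partitions. Their sizes are congruent modulo $d-1$, and splitting one of the added balls raises the size by $d-1$. So we may assume that the sizes are equal, and match up the added balls by arbitrary similarities. For the last claim, an extension of $\sigma_C\sigma_B^{-1}$ conjugates $e_B$ to $e_C$.
\end{proof}

\begin{lemma}\label{lem:generators}
The swaps and the elements $e_B$ with $e\in E$ and $B$ proper generate $P$.
\end{lemma}

\begin{proof}
Let $P_0$ be the subgroup they generate. Say that $g\in P$ \emph{carries} a partition $\cB$ to a partition $\cC$ if it maps each ball of $\cB$ by a similarity onto a ball of $\cC$.

Suppose first that $g$ carries $\cB$ to itself. We may assume that $\cB\neq\{A\}$, because elements of $E$ also carry the partition into balls of level $1$ to itself. After multiplication by swaps, $g$ preserves each $B\in\cB$ and is then a product of elements $e_B$. So $g\in P_0$.

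In general $g$ carries some $\cB$ to some $\cC$, and we use induction on $|\cB|=|\cC|$. The case of size $1$ has been dealt with. Otherwise $\cB$ contains all children of a ball $B$, and $\cC$ contains all children of a ball $C$. Merging them gives smaller partitions $\cB'$ and $\cC'$ of equal size. Choose $g'\in P$ carrying $\cB'$ to $\cC'$ with $g'(B)=C$. Then $g'\in P_0$ by induction. As $g'$ also carries $\cB$ to $\cC$, the element $g'^{-1}g$ carries $\cB$ to itself. Hence $g\in P_0$.
\end{proof}

\begin{remark}
The balls form a rooted $d$-ary tree on which $E$ acts self-similarly, and $P$ is isomorphic to the R\"over--Nekrashevych group $V_d(E)$. So our simple groups are of the same kind as those of~\cite{LISW}. We will not use this.
\end{remark}

\section{Finiteness properties of $P$}\label{sec:finiteness}

This section is devoted to the following result.

\begin{proposition}\label{prop:finiteness}
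Every finiteness property of $H$ holds for $P$. In particular, $P$ is finitely generated.
\end{proposition}

We will apply the basic form of Brown's criterion, see \cite[Propositions 1.1 and 3.1]{Bro87}, and the remarks after \cite[Theorem~2.2]{Bro87} for general coefficients.

\begin{theorem}[Brown]\label{thm:brown}
Let a group $Q$ act on a $(k-1)$-connected simplicial complex with finitely many orbits of simplices. If all simplex stabilizers have type $\F_k$ (resp.\ $\FP_k(R)$), then so does $Q$.
\end{theorem}

\subsection{The poset of tilings}

A \emph{tile} is a coset $t=fE$, where $f$ is a piecewise similarity. Its \emph{support} is $f(A)$. Its \emph{descendants} are the tiles $f\sigma_BE$, where $B$ runs through all balls including $A$, and its \emph{children} are those for which $B$ has level $1$. These notions do not depend on the choice of $f$, since $e\sigma_BE=\sigma_{e(B)}E$ for $e\in E$. As $\sigma_B\sigma_CE=\sigma_{\sigma_B(C)}E$, the descendants of $t$ form a copy of the tree of balls, with $B$ corresponding to a tile with support $f(B)$.

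A \emph{tiling} is a finite set of tiles whose supports are disjoint and cover $A$. For tilings $x,y$ we write $x\leq y$ if every tile of $y$ is a descendant of a tile of $x$. In that case the tiles of $y$ descending from a given tile of $x$ correspond to a partition. Hence $y$ arises from $x$ by repeatedly splitting a tile into its children. It follows that $\leq$ is a partial order, that $x<y$ implies $|x|<|y|$, and that only finitely many tilings of a given size lie above $x$.

Let $X$ be the order complex of this poset, and let $X_m$ be the subcomplex spanned by the tilings of size at most $m$. The rule $g\cdot fE=gfE$ defines an action of $P$ on tilings that preserves order and size.

\begin{lemma}\label{lem:action}
The complex $X$ is contractible. The action of $P$ on $X_m$ has finitely many orbits of simplices, and each simplex stabilizer is isomorphic to a subgroup of finite index in some wreath product $E\wr S_j=E^j\rtimes S_j$.
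\end{lemma}

\begin{proof}
If $f$ is a similarity on $B$, then $f\sigma_BE=\sigma_{f(B)}E$. So every tiling lies below one of the form $\{\sigma_BE\mid B\in\cB\}$ for a partition $\cB$. It therefore lies below $\{\sigma_BE\mid B\text{ of level }l\}$ for all large $l$. Thus the poset is directed, and $X$ is contractible.

Given tilings $x=\{f_1E,\dots,f_jE\}$ and $\{f'_1E,\dots,f'_jE\}$ of size $j$, there is a unique $g\in P$ with $gf_i=f_i'$ for all $i$. So $P$ is transitive on the tilings of each size. Moreover, the stabilizer of $x$ consists of the elements defined by $gf_i=f_{\tau(i)}e_i$ with $\tau\in S_j$ and $e_i\in E$, so it is isomorphic to $E\wr S_j$. Only finitely many simplices of $X_m$ have $x$ as their least vertex, and the stabilizer of $x$ permutes them. Both remaining claims follow.
\end{proof}

\subsection{Descending links}

For a tiling $y$, let $X_{<y}$ be the subcomplex spanned by the tilings $x<y$. We use two elementary facts from~\cite[Section~10]{Bjo95}. Order-preserving maps $\varphi\leq\psi$ between posets induce homotopic maps of order complexes. A finite union of subcomplexes is contractible if every nonempty family of them has contractible intersection.

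\begin{lemma}\label{lem:links}
Let $k\geq0$ and $r=(k+1)d+1$. If $|y|\geq rd$, then $X_{<y}$ is $k$-connected.
\end{lemma}

\begin{proof}
Call a tile a \emph{merge} if all of its children belong to $y$. Let $M$ be the simplicial complex whose simplices are the nonempty sets of merges with pairwise disjoint supports.

For a simplex $\alpha$ of $M$, let $y_\alpha<y$ be the tiling obtained from $y$ by replacing the children of each $t\in\alpha$ by $t$. For a tiling $x<y$, let $\alpha(x)$ be the set of merges that are descendants of tiles of $x$. This set contains the tile that is split last on the way from $x$ to $y$. No merge is a proper descendant of another, since the tiles of $y$ have disjoint supports. So the members of $\alpha(x)$ have disjoint supports, and $\alpha(x)$ is a simplex. Both $\alpha\mapsto y_\alpha$ and $x\mapsto\alpha(x)$ reverse the order, and $x\leq y_{\alpha(x)}$. Hence the identity of $X_{<y}$ is homotopic to a map that factors through the barycentric subdivision of $M$. It therefore suffices to show that $M$ is $k$-connected.

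Any $d$ distinct tiles $f_1E,\dots,f_dE$ of $y$ are the children of a merge $fE$: if $B_1,\dots,B_d$ are the balls of level $1$, let $f$ be $f_i\sigma_{B_i}^{-1}$ on $B_i$. As $|y|\geq rd$, we can thus choose merges $t_1,\dots,t_r$ with pairwise disjoint supports. Let $M_i$ be the closed star of $t_i$ in $M$. Being a simplex is a condition on pairs of vertices, so $\bigcap_{i\in I}M_i$ is a cone with apex $t_i$ for any $i\in I$. Hence $M_1\cup\dots\cup M_r$ is contractible. The vertices of a simplex of dimension at most $k$ have at most $(k+1)d<r$ children in total. So some $t_i$ shares no child with any of them, and the simplex lies in $M_i$. Thus the $k$-skeleton of $M$ lies in a contractible subcomplex, and $M$ is $k$-connected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finiteness}]
Suppose that $H$ has type $\F_k$ (resp.\ $\FP_k(R)$), and let $m=rd$ with $r$ as in Lemma~\ref{lem:links}. For $j\geq m$, the complex $X_{j+1}$ is obtained from $X_j$ by attaching a cone over $X_{<y}$ for each tiling $y$ of size $j+1$. Each such $X_{<y}$ is $k$-connected, so the pair $(X,X_m)$ is $(k+1)$-connected. As $X$ is contractible, $X_m$ is $k$-connected. By Lemmas~\ref{lem:E} and~\ref{lem:action}, Theorem~\ref{thm:brown} applies to the action of $P$ on $X_m$.
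\end{proof}

\section{Quasi-retracts}\label{sec:retracts}

We equip finitely generated groups with right-invariant word metrics. Inversion turns these into the left-invariant ones, so the choice of side does not matter. Homomorphisms between finitely generated groups are Lipschitz. A group $Q'$ is a \emph{quasi-retract} of $Q$ if there are coarsely Lipschitz maps $Q'\to Q\to Q'$ whose composite is at bounded distance from the identity. We need the following case of Alonso's theorem.

\begin{theorem}[{\cite[Theorem 8]{Alo94}}]\label{thm:alonso}
Let $\iota\colon Q'\to Q$ and $\rho\colon Q\to Q'$ be Lipschitz maps between finitely generated groups with $\rho\circ\iota=\id$. Then every finiteness property of $Q$ holds for $Q'$.
\end{theorem}

\begin{proof}
Alonso treats $\F_k$ and $\FP_k(\Z)$. We repeat his argument for a general ring $R$. Let $\Delta_r(Q)$ be the complex of nonempty subsets of $Q$ of diameter at most $r$. By \cite[Theorem~2.2]{Bro87} and the remarks following it, $Q$ has type $\FP_k(R)$ if and only if for each $r$ there is $s\geq r$ such that the inclusion $\Delta_r(Q)\to\Delta_s(Q)$ is zero on $\widetilde H_i(-;R)$ for all $i<k$. If $c\geq1$ is a Lipschitz constant for both maps and $s\geq cr$, then the inclusion $\Delta_r(Q')\to\Delta_{cs}(Q')$ factors as
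\[
\Delta_r(Q')\xrightarrow{\ \iota\ }\Delta_{cr}(Q)\longrightarrow\Delta_s(Q)\xrightarrow{\ \rho\ }\Delta_{cs}(Q').
\]
So the condition passes from $Q$ to $Q'$.
\end{proof}

For $g\in P$ and $v\in A$, let $Dg(v)\in\Lambda$ be the linear part of $g$ on a small ball containing $v$. The function $Dg$ takes finitely many values, and it obeys the chain rule $D(g'g)(v)=Dg'(g(v))\,Dg(v)$.

\begin{lemma}\label{lem:retraction}
The map $\rho\colon P\to H$, $g\mapsto\pi(Dg(0))$, is Lipschitz.
\end{lemma}

\begin{proof}
Let $T$ be a finite symmetric generating set of $P$. For $s\in T$ and $g\in P$ the chain rule gives $\rho(sg)=\pi\bigl(Ds(g(0))\bigr)\rho(g)$. The first factor lies in the finite set $\{\pi(Ds(v))\mid s\in T,\ v\in A\}$.
\end{proof}

\section{Finite abelianization and simplicity}\label{sec:simple}

From now on let $G=[P,P]$.

\begin{lemma}\label{lem:abelianization}
The index of $G$ in $P$ is finite.
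\end{lemma}

\begin{proof}
Since $P$ is finitely generated, it is enough to show that every homomorphism $\chi\colon P\to\R$ is zero. Swaps have order two, so $\chi$ vanishes on them. By Lemma~\ref{lem:extension}, the number $\varphi(e)=\chi(e_B)$ does not depend on the proper ball $B$. By Lemma~\ref{lem:generators}, it remains to show that the homomorphism $\varphi\colon E\to\R$ is zero.

Each translation is conjugate in $E$ to its own $N$-th power, so $\varphi$ vanishes on translations. Hence $\varphi(e)$ depends only on the linear part of $e$. Now let $e\in E$. Replacing $e$ by a positive power, we may assume that it preserves each ball of level~$1$. Then $e_B$ preserves each child $C$ of $B$. So $e_B$ is a product of $d$ elements $(e^C)_C$, one for each child, where $e^C\in E$ has the same linear part as $e$. Thus $\varphi(e)=d\,\varphi(e)$, and $\varphi(e)=0$.
\end{proof}

\begin{lemma}\label{lem:simple}
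The group $G$ is simple.
\end{lemma}

\begin{proof}
For a ball $U$, let $P_U$ be the group of elements of $P$ that fix every point outside $U$. Any two of the generators in Lemma~\ref{lem:generators} are supported in the union of at most four proper balls, which we may take to be disjoint. As $d>4$, Lemma~\ref{lem:extension} gives an element of $P$ that maps these balls onto children of $U$. So any two generators can be conjugated simultaneously into $P_U$. This has two consequences for every ball $U$:
\begin{enumerate}
\item $P=G\,P_U$, because every generator is congruent modulo $G$ to an element of $P_U$.
\item The $G$-conjugates of $[P_U,P_U]$ generate $G$. Indeed, by (1) they are all of its $P$-conjugates, and any two generators commute modulo the normal subgroup of $P$ that these generate.
\end{enumerate}

The group $G$ is nontrivial, since it has finite index in an infinite group. Let $J$ be a normal subgroup of $G$ and let $1\neq g\in J$. A sufficiently small ball $B$ around a point moved by $g$ satisfies $g(B)\cap B=\emptyset$. Let $U,U_1,U_2$ be three children of $B$, and let $a,b\in P_U$. By (1) there are $a_1\in P_{U_1}$ and $b_2\in P_{U_2}$ such that $a'=aa_1$ and $b'=bb_2$ lie in $G$. Then $[a',g]=a'\cdot ga'^{-1}g^{-1}$ lies in $J$. Its second factor is supported in $g(B)$, so it commutes with $a'$ and $b'$. Since elements with disjoint supports commute, we obtain
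\[
[a,b]=[a',b']=[[a',g],b']\in J .
\]
Hence $[P_U,P_U]\leq J$, and $J=G$ by (2).
\end{proof}

\section{Applications}\label{sec:applications}

It remains to assemble the statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Given $H$, construct $P$ as in Section~\ref{sec:background} and let $G=[P,P]$. This group is simple by Lemma~\ref{lem:simple} and has finite index $j$ in $P$ by Lemma~\ref{lem:abelianization}. By Proposition~\ref{prop:finiteness} it has every finiteness property of $H$. In particular it is finitely generated.

Choose disjoint proper balls $B_1,\dots,B_j$ with $0\in B_1$. Viewing $H$ as a subgroup of $E$, define a homomorphism
\[
\iota\colon H\to P,\qquad h\mapsto h_{B_1}h_{B_2}\cdots h_{B_j}.
\]
The $j$ factors are conjugate by Lemma~\ref{lem:extension}, so they have the same image in the abelian group $P/G$ of order $j$. Hence $\iota(H)\leq G$. The linear part of $\iota(h)$ at $0$ is $h$, so the map $\rho$ of Lemma~\ref{lem:retraction} satisfies $\rho\circ\iota=\id_H$. Thus $\iota$ is injective. The restriction of $\rho$ to $G$ is Lipschitz, because the inclusion $G\to P$ is. This proves (2) and (3). By Theorem~\ref{thm:alonso}, every finiteness property of $G$ holds for $H$, which completes the proof of (1).
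\end{proof}

For a nonempty finite graph $\Gamma$, the group $\BB_\Gamma$ is the kernel of the homomorphism from the right-angled Artin group of $\Gamma$ to $\Z$ that sends each standard generator to $1$. The main theorem of~\cite{BB97} says that $\BB_\Gamma$ has type $\FP_k(R)$ if and only if $\widetilde H_i(\Flag(\Gamma);R)=0$ for all $i<k$, and that it is finitely presented if and only if $\Flag(\Gamma)$ is simply connected.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gamma$ is empty or disconnected, then none of the conditions on $\Flag(\Gamma)$ holds. In this case we take the finitary alternating group on $\N$, which is simple and not finitely generated.

Otherwise $\BB_\Gamma$ is finitely generated. Every right-angled Artin group embeds in a right-angled Coxeter group~\cite{DJ00}, whose Tits representation is faithful and integral. So $\BB_\Gamma\leq\GL_n(\Z)$ for some $n$. Theorem~\ref{thm:linear} gives a simple group $G_\Gamma$ with the same finiteness properties as $\BB_\Gamma$. Now (2) is the Bestvina--Brady theorem, and (1) follows from it together with the Hurewicz theorem. Letting $k$ vary gives (4) and, by Whitehead's theorem, (3).
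\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $Y$ be a finite acyclic simplicial complex that is not simply connected, such as a spine of the Poincar\'e homology sphere. Barycentric subdivisions are flag complexes, so Theorem~\ref{thm:main} applies to $Y$ and to $Y\vee S^k$. These give the required groups.
\end{proof}

\end{document}
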